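\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\om}{\omega_{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C_p}
\newcommand{\cM}{\mathcal M_p}

\title{A Minkowski Inequality for Substatic Manifolds\\ and its Equality Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove a sharp Minkowski inequality in every dimension $n\ge3$ for time slices of static spacetimes that satisfy only the null energy condition. This answers a question of Borghini and Fogagnolo \cite{BF} under mild asymptotic assumptions, which include asymptotic flatness. The inequality measures area in the conformal metric that Harvie and Wang \cite{HW1} used in vacuum. Then, we classify the equality cases among strictly outer-minimizing, strictly mean-convex boundaries. Unlike in vacuum, they need not be rotationally symmetric.

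As an application, we show that the inequality fails if its weight is replaced by any other power of the potential. We also remove the mean-convexity assumption from the substatic Willmore inequality, and we extend the level-set inequality of \cite{HW1} to spacetimes with matter.
\end{abstract}

\section{Introduction}

A Riemannian manifold $(M^n,g)$ is \textit{substatic} with potential $V$ if $V$ is positive in the interior of $M$ and
\begin{equation}\label{substatic}
S:=V\Ric-\nabla^2V+(\Delta V)g\ \ge\ 0 .
\end{equation}
This says precisely that the spacetime $-V^2dt^2+g$ obeys the null energy condition, see \cite{WWZ}. Static vacuum metrics have $S=0$, and for $V\equiv1$ the condition becomes $\Ric\ge0$. In general, \eqref{substatic} gives no sign to either $\Delta V$ or the scalar curvature.

The basic examples are warped products
\begin{equation}\label{warped}
g=\frac{dr^2}{f(r)}+r^2\gamma,\qquad V=\sqrt{f(r)} .
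\end{equation}
When $\gamma$ is the round metric and $f=1-2mr^{2-n}+Q^2r^{4-2n}$, this is the Reissner--Nordstr\"om manifold, the exterior of a charged black hole.

Borghini and Fogagnolo \cite{BF} developed a comparison theory for substatic manifolds with \eqref{warped} as the models, and proved sharp isoperimetric and Willmore inequalities. In \cite[Section 1.2]{BF} they raised the problem of finding a substatic \emph{Minkowski} inequality, stronger than their Willmore inequality. They suggested that some version of $p$-harmonic functions should produce it. Neither the form of the inequality nor the relevant equation was specified.

In this work, we solve this problem for potentials that tend to a constant at infinity. Our starting point is an idea of Harvie and Wang \cite{HW1}, who obtained a new inequality in vacuum by passing to the conformal metric
\begin{equation}\label{gminus}
g_-=V^{\frac4{n-2}}g .
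\end{equation}
Their argument uses that $g_-$ is again static vacuum. With matter present, $g_-$ need not even be substatic. We find that inverse mean curvature flow in $g_-$ nevertheless has a monotone quantity, and that the monotonicity uses nothing beyond \eqref{substatic} for the original metric.

\subsection{Main Results}

Our terminology is defined in Section 2. Throughout, $\Sigma=\partial M$ is compact, $H$ is its mean curvature with respect to the normal $\nu$ pointing into $M$, $H^+=\max\{H,0\}$, and $\om$ is the area of the unit sphere.

We first recall what is known. Brendle, Hung and Wang \cite{BHW} and Wei \cite{Wei} proved Minkowski inequalities in Schwarzschild-type backgrounds. McCormick \cite{Mc} extended Wei's inequality to asymptotically flat static vacuum manifolds, and Harvie \cite{Ha} extended it further to the timelike convergence condition, which adds $\Delta V\ge0$ to \eqref{substatic}. These inequalities contain a mass term. Harvie and Wang applied McCormick's inequality to $(g_-,V^{-1})$ and observed that the mass cancels.

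\begin{theorem}[\cite{HW1}, Theorem 4.3]\label{thm:HW}
Let $(M^n,g,V)$, $3\le n\le7$, be asymptotically flat and static vacuum. If $\Sigma$ is connected and outer-minimizing for both $g$ and $g_-$, then
\[
\frac1{(n-1)\om}\int_\Sigma VH\,d\sigma\ \ge\ \Big(\frac1{\om}\int_\Sigma V^{2\frac{n-1}{n-2}}d\sigma\Big)^{\frac{n-2}{n-1}} .
\]
\end{theorem}

The dimension restriction in McCormick's inequality was later removed in \cite{HW2}. For $V\equiv1$ and $\Ric\ge0$, the sharp Minkowski inequality is due to Benatti, Fogagnolo and Mazzieri \cite{BFM}. Substatic manifolds with harmonic potential were studied in \cite{AMO}.

Our first theorem contains both Theorem \ref{thm:HW} and the inequality of \cite{BFM}. It applies to the \emph{admissible} systems of Definition \ref{def:adm}, each of which has an isoperimetric ratio at infinity $\Theta>0$. Every asymptotically flat substatic system is admissible with $\Theta=1$. We write $\cA(\Sigma)$ for the infimum of the $g_-$-areas of hypersurfaces enclosing $\Sigma$.

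\begin{theorem}[Substatic Minkowski Inequality]\label{thm:main}
Let $(M^n,g,V)$, $n\ge3$, be an admissible substatic system. Then
\begin{equation}\label{hullineq}
\frac1{(n-1)\om}\int_\Sigma VH^+d\sigma\ \ge\ \Theta^{\frac1{n-1}}\Big(\frac{\cA(\Sigma)}{\om}\Big)^{\frac{n-2}{n-1}} .
\end{equation}
If $V>0$ on $\Sigma$ and $\Sigma$ is outer-minimizing for $g_-$, then
\begin{equation}\label{mink}
\frac1{(n-1)\om}\int_\Sigma VH\,d\sigma\ \ge\ \Theta^{\frac1{n-1}}\Big(\frac1{\om}\int_\Sigma V^{2\frac{n-1}{n-2}}d\sigma\Big)^{\frac{n-2}{n-1}} .
\end{equation}
\end{theorem}

\begin{remark}
The boundary may be disconnected. Horizons, on which $V=0$, contribute nothing to the left side of \eqref{hullineq}. So \eqref{hullineq} also applies to a hypersurface that has black holes outside of it.
\end{remark}

We next turn to equality. In vacuum it forces $(M,g)$ to be a piece of Schwarzschild \cite{HW1,HW2}, and for $V\equiv1$ it forces a truncated cone \cite{BFM}. One might expect to find only the models \eqref{warped} in general, but a free function on $\Sigma$ appears.

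\begin{theorem}[Equality Cases]\label{thm:eq}
Let $(M^n,g,V)$ be an admissible substatic system with $V>0$ on $\Sigma$. Suppose that, with respect to $g_-$, $\Sigma$ is strictly outer-minimizing and has positive mean curvature. Then equality holds in \eqref{mink} if and only if $M\cong[r_0,\infty)\times\Sigma$ and
\begin{equation}\label{family}
g=\Phi^{2-n}\frac{dr^2}{f(r)}+\Phi^2r^2\gamma,\qquad V^2=\Phi^{2-n}f(r),\qquad \Phi=\Big(1+\frac{b(y)}{r^{n-1}}\Big)^{\frac1{n-1}},
\end{equation}
where $\gamma$ is a metric on $\Sigma$ of total area $\Theta\om$, $f>0$, and $b\in C^\infty(\Sigma)$ has $\gamma$-average zero. If in addition $V$ or $H$ is constant on $\Sigma$, then $b=0$.
\end{theorem}

Non-constant $b$ does occur, and this determines the form of the inequality. For every $j\in\mathbb R$, the coordinate spheres of a rotationally symmetric model \eqref{warped} give equality in
\begin{equation}\label{jineq}
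\frac1{(n-1)\om}\int_\Sigma V^{j-1}H\,d\sigma\ \ge\ \Big(\frac1{\om}\int_\Sigma V^{j\frac{n-1}{n-2}}d\sigma\Big)^{\frac{n-2}{n-1}},
\end{equation}
and each of these candidates would imply the Willmore inequality. The obvious guess is $j=0$, which compares $\int H/V$ with ordinary area. Theorem \ref{thm:main} is the case $j=2$.

\begin{theorem}[Non-Symmetric Extremals and Uniqueness of the Weight]\label{thm:ex}
Let $n\ge3$ and $j\ne2$. There is an asymptotically flat substatic system on $[r_0,\infty)\times\mathbb S^{n-1}$, with $V$ non-constant on $\Sigma$, for which \eqref{mink} is an equality and \eqref{jineq} is false. Its boundary is strictly mean-convex and strictly outer-minimizing for each of $g$, $g_-$ and $V^{\frac{2j}{n-2}}g$.
\end{theorem}

Borghini and Fogagnolo prove their Willmore inequality \cite[Theorem D]{BF} when $H>0$, and they also ask whether this assumption can be dropped. By H\"older's inequality, \eqref{mink} is stronger than the Willmore inequality. An intermediate step in our proof gives the latter for an arbitrary boundary.

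\begin{corollary}[Willmore Inequality]\label{cor:will}
Let $(M^n,g,V)$ be an admissible substatic system with $V>0$ on $\Sigma$. Then
\[
\int_\Sigma\Big(\frac{H^+}{(n-1)V}\Big)^{n-1}d\sigma\ \ge\ \Theta\,\om .
\]
\end{corollary}

Finally, we extend \cite[Theorem 1.4]{HW1} from vacuum to the null energy condition.

\begin{corollary}[Equipotential Boundaries]\label{cor:level}
Let $(M^n,g,V)$ be an admissible substatic system with $\Sigma$ outer-minimizing for $g$. Suppose that $V|_\Sigma=V_0>0$ is constant and $V\ge V_0$ on $M$. Then
\[
\Theta^{\frac1{n-1}}V_0\ \le\ \frac1{(n-1)\om}\Big(\frac{|\Sigma|}{\om}\Big)^{\frac{2-n}{n-1}}\int_\Sigma H\,d\sigma .
\]
If also $V>V_0$ in the interior and $\partial_\nu V>0$ on $\Sigma$, then equality forces $(g,V)$ to have the form \eqref{warped}.
\end{corollary}

\begin{remark}
We point out two limitations. The ends allowed in \cite{BF} are more general than ours, since there $V$ need not converge, and we do not treat such ends. Also, Theorem \ref{thm:eq} has strictness hypotheses like those of the rigidity theorem in \cite{BFM}. We do not know whether they can be removed.
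\end{remark}

\subsection{Outline}

Section 2 contains definitions and the results that we quote. In Section 3, we introduce a weighted $p$-Laplace equation which approximates inverse mean curvature flow in $g_-$, and we prove a monotonicity formula for it. In Section 4, we estimate the monotone quantity at infinity and let $p\to1$, which proves Theorem \ref{thm:main}. In Section 5, we prove Theorem \ref{thm:eq}. There are two steps: (a) equality forces $H$ to be a multiple of a power of $V$ on $\Sigma$, and (b) the Codazzi equation carries this relation along an umbilical foliation of $M$. The remaining results are proved in Section 6.

\section{Preliminaries}

We write $h$ for the second fundamental form of a hypersurface, $\mathring h$ for its trace-free part, $\nabla^T$ for the tangential gradient, and $V_\nu=\partial_\nu V$. We set
\[
a=\frac{n-2}{n-1},\qquad k=\frac2a,\qquad H_*=H+k\frac{V_\nu}V .
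\]
In the metric $g_-$, a hypersurface has area $|\Sigma|_-=\int_\Sigma V^kd\sigma$ and mean curvature $V^{-\frac2{n-2}}H_*$. Under a variation with normal speed $\varphi$,
\begin{equation}\label{varH}
\partial_sH=-\Delta_\Sigma\varphi-\big(|h|^2+\Ric(\nu,\nu)\big)\varphi .
\end{equation}
Since $\Delta V=\Delta_\Sigma V+HV_\nu+\nabla^2V(\nu,\nu)$, we also have
\begin{equation}\label{Snn}
V\Ric(\nu,\nu)=S(\nu,\nu)-\Delta_\Sigma V-HV_\nu .
\end{equation}

\subsection{Admissible Substatic Systems}

All manifolds are connected, complete and non-compact, with compact non-empty boundary $\Sigma$. Both $g$ and $V$ are smooth up to $\Sigma$. An \emph{enclosing region} is a bounded smooth domain $\Omega$ that contains a neighborhood of $\Sigma$. We write $\partial\Omega$ for the part of its boundary in the interior of $M$.

\begin{definition}\label{def:adm}
A substatic system $(M^n,g,V)$ is \textbf{admissible} if
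\begin{enumerate}
\item $V\to1$ at infinity, $|\nabla V|$ and $|\nabla^2V|$ are bounded, and $\int_M|\nabla V|^n<\infty$;
\item the volumes of unit balls have a positive lower bound;
\item $\displaystyle\Theta:=\liminf_{|\Omega|\to\infty}\frac{|\partial\Omega|^n}{n^{n-1}\om|\Omega|^{n-1}}>0$, where $\Omega$ ranges over enclosing regions.
\end{enumerate}
\end{definition}

Suppose $M$ has one end, on which $g=\delta+O_2(|x|^{-\epsilon})$ and $V=1+O_2(|x|^{-\epsilon})$ for some $\epsilon>0$. Then (1)--(3) hold, and $\Theta=1$ by the Euclidean isoperimetric inequality. They also hold for exterior regions in a complete manifold with $\Ric\ge0$ and Euclidean volume growth, where $\Theta$ is the asymptotic volume ratio \cite{Br}. Likewise, whenever \cite[Theorem A]{BF} applies and $V\to1$, $\Theta$ is at least the substatic volume ratio $\mathrm{AVR}$ of that paper. Removing a collar of $\Sigma$ preserves admissibility and does not decrease $\Theta$.

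\subsection{Outer-Minimizing Boundaries}

We define $\cA(\Sigma)=\inf|\partial\Omega|_-$, the infimum being over enclosing regions. For a given metric, $\Sigma$ is \emph{outer-minimizing} if $|\partial\Omega|\ge|\Sigma|$ for all such $\Omega$.

As in \cite{HI}, we also use sets $E\subset M$ of finite volume and perimeter. For these, attach a collar behind $\Sigma$ and let $|\partial E|$ be the perimeter of the union of $E$ with the collar. Such a set can be approximated in volume and perimeter by enclosing regions. Hence $|\partial E|_-\ge\cA(\Sigma)$, and such sets may be used in the definition of $\Theta$. We call $\Sigma$ \emph{strictly outer-minimizing} if $|\partial E|>|\Sigma|$ whenever $|E|>0$. By the divergence theorem, this holds if $M$ is foliated outward from $\Sigma$ by hypersurfaces of positive mean curvature.

\subsection{$p$-Harmonic Functions}

Let $1<p<2$. We use the following standard facts \cite{To,Li,PS}. On a compact smooth Riemannian domain, the Dirichlet problem for the $p$-Laplacian with smooth data has a unique weak solution. The weak comparison principle, the strong maximum principle and the Hopf lemma hold. Solutions lie in $W^{2,p}_{loc}$, satisfy local H\"older estimates for the gradient up to the boundary, and are smooth wherever the gradient is non-zero. We also need the following estimate.

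\begin{theorem}[Wang--Zhang \cite{WZ}]\label{thm:WZ}
Let $u>0$ be $p$-harmonic on a relatively compact geodesic ball $B_R$ on which $\Ric\ge-(n-1)\kappa$, $\kappa\ge0$. Then $|\nabla u|\le C(n,p)(1+\sqrt\kappa R)R^{-1}u$ on $B_{R/2}$.
\end{theorem}

\section{A Conformal Monotonicity Formula}

In Sections 3 and 4, $(M,g,V)$ is admissible. Until the last paragraph of Section 4 we assume $V>0$ on $\Sigma$, so that $\inf_MV>0$.

We begin with the computation behind our approach. By \eqref{varH}, \eqref{Snn} and $H^2-|h|^2=aH^2-|\mathring h|^2$, a variation with normal speed $\varphi$ satisfies
\begin{equation}\label{firstvar}
\frac d{ds}\int VH\,d\sigma=\int\varphi\Big(aVHH_*-V|\mathring h|^2-S(\nu,\nu)\Big)d\sigma,\qquad
\frac d{ds}|\Sigma_s|_-=\int\varphi V^kH_*\,d\sigma .
\end{equation}
The choice $\varphi=1/H_*$ is inverse mean curvature flow in $g_-$, and along it $|\Sigma_s|_-^{-a}\int VH$ is non-increasing. Since this flow may become singular, we follow \cite{Mo,AFM,BFM} and work with a $p$-harmonic approximation. The equation that retains the monotonicity is
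\begin{equation}\label{pde}
\dv\big(V^{k+p-1}|\nabla u|^{p-2}\nabla u\big)=0,\qquad 1<p<2 .
\end{equation}
This is the $p$-Laplace equation of the metric $g_p=V^{\frac{2(k+p-1)}{n-p}}g$, which tends to $g_-$ as $p\to1$.

Put $\alpha=\frac{n-p}{p-1}$. Fix $0<\vartheta<\Theta\om$, and choose $v_0$ such that
\begin{equation}\label{iso}
|\partial E|^n\ge n^{n-1}\vartheta|E|^{n-1}\qquad\text{whenever }|E|>v_0 .
\end{equation}
The next lemma is Talenti's argument \cite{Ta}.

\begin{lemma}\label{lem:vol}
Let $u\ge0$ be locally Lipschitz, with $u=1$ on $\Sigma$ and $u\to0$ at infinity. Suppose that $\int_{\{s<u<t\}}|\nabla u|^p\le K(t-s)$ for $0<s<t\le t_0\le1$. Then for $0<t\le t_0$,
\[
|\{u>t\}|\le\max\Big\{v_0,\ \frac\vartheta n\Big(\frac{c_K}t\Big)^{n/\alpha}\Big\},\qquad c_K=\frac1\alpha\Big(\frac K\vartheta\Big)^{\frac1{p-1}} .
\]
\end{lemma}

\begin{proof}
Write $v(t)=|\{u>t\}|=\frac\vartheta n\rho(t)^n$. The coarea formula and H\"older's inequality give $|\partial\{u>s\}|^p\le K(-v'(s))^{p-1}$ for almost every $s<t_0$. If $v(t)>v_0$, then \eqref{iso} gives $|\partial\{u>s\}|\ge\vartheta\rho(s)^{n-1}$ for almost every $s<t$. Together these say that $(\rho^{-\alpha})'\ge1/c_K$ almost everywhere on $(0,t)$. As $\rho^{-\alpha}$ is non-negative and non-decreasing, $\rho(t)^{-\alpha}\ge t/c_K$.
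\end{proof}

\begin{proposition}\label{prop:exist}
There is a solution of \eqref{pde} with $u=1$ and $\nabla u\ne0$ on $\Sigma$, with $0<u<1$ in the interior, and with $u\to0$ at infinity. It satisfies $|\nabla u|\le Cu$ on $M$. Moreover, there is a constant $\Lambda$ independent of $p$ such that
\begin{equation}\label{uniform}
\max_\Sigma V|\nabla u|\le\frac\Lambda{p-1},\qquad |\{u>\tfrac12\}|\le\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
Let $d$ be the distance to $\Sigma$, which is smooth on a collar $\{d\le d_0\}$. Exhaust $M$ by connected enclosing regions $\Omega_i$ containing this collar. Let $u_i$ solve \eqref{pde} in $\Omega_i$ with $u_i=1$ on $\Sigma$ and $u_i=0$ on $\partial\Omega_i$, and extend it by zero. The function
\[
\frac{e^{-\lambda d}-e^{-\lambda d_0}}{1-e^{-\lambda d_0}}
\]
is a subsolution on the collar once $\lambda(p-1)\ge\Delta d+(k+p-1)|\nabla\log V|$ there. Comparison gives the first bound in \eqref{uniform} for each $u_i$.

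Testing \eqref{pde} with a truncation of $u_i$ gives
\begin{equation}\label{energy}
\int_{\{s<u_i<t\}}V^{k+p-1}|\nabla u_i|^p=(t-s)\int_\Sigma V^k(V|\nabla u_i|)^{p-1}d\sigma,\qquad 0<s<t\le1 .
\end{equation}
So Lemma \ref{lem:vol} applies to $u_i$ with $t_0=1$ and with $K$ independent of $i$ and $p$. The $u_i$ increase, and they converge in $C^1_{loc}$ to a positive solution $u$ that obeys the same volume bound. This gives the second bound in \eqref{uniform}, because $(2c_K)^{n/\alpha}=(2/\alpha)^{n/\alpha}(K/\vartheta)^{n/(n-p)}$ is bounded for $1<p<2$.

By \eqref{substatic} and Definition \ref{def:adm}(1), the Ricci curvatures of $g$ and $g_p$ are bounded below. Theorem \ref{thm:WZ} therefore gives $|\nabla u|\le Cu$ outside a compact set, and hence on all of $M$. If $u\ge t>0$ along a divergent sequence of points, then $u\ge e^{-C}t$ on infinitely many disjoint unit balls. By Definition \ref{def:adm}(2), this contradicts the volume bound. So $u\to0$. The strong maximum principle and the Hopf lemma give the remaining claims.
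\end{proof}

From now on, $u$ is this solution and
\[
N=|\nabla u|,\qquad W=(VN)^{p-1},\qquad \cC=\int_\Sigma V^kW\,d\sigma,\qquad \cM=\int_\Sigma VHW^a\,d\sigma .
\]
Since $u\to0$, the identity \eqref{energy} holds for $u$ as well:
\begin{equation}\label{energy2}
\int_{\{s<u<t\}}V^{k+p-1}N^p=\cC\,(t-s),\qquad 0\le s<t\le1 .
\end{equation}
On $\{N>0\}$ we put $\nu=-\nabla u/N$ and let $H$, $h$ refer to the level sets of $u$. There \eqref{pde} reads $\dv(V^kW\nu)=0$, that is,
\begin{equation}\label{pde2}
H_*=-\partial_\nu\log W .
\end{equation}

\begin{lemma}\label{lem:div}
On $\{N>0\}$, the vector field $X=VW^a\big(H\nu-\nabla^T\log(VN)\big)$ satisfies
\[
\dv X=-W^a\Big(V|\mathring h|^2+S(\nu,\nu)+\frac a{p-1}V|\nabla^T\log W|^2\Big)\le0 .
\]
\end{lemma}

\begin{proof}
The level sets move with speed $1/N$, so $\partial_\nu H=-N\Delta_\Sigma N^{-1}-|h|^2-\Ric(\nu,\nu)$ by \eqref{varH}. With \eqref{Snn}, this gives
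\[
\dv(VH\nu)=aVHH_*-V|\mathring h|^2-S(\nu,\nu)+\Delta_\Sigma V-VN\Delta_\Sigma N^{-1}.
\]
Since $\nabla_\nu\nu=\nabla^T\log N$, a field $T$ tangent to the level sets has $\dv T=N\dv_\Sigma(T/N)$. Hence
\[
\dv\big(V\nabla^T\log(VN)\big)=N\dv_\Sigma\big(N^{-1}\nabla^TV-V\nabla^TN^{-1}\big)=\Delta_\Sigma V-VN\Delta_\Sigma N^{-1}.
\]
Subtracting, we find $\dv(W^{-a}X)=aVHH_*-V|\mathring h|^2-S(\nu,\nu)$. By \eqref{pde2} and $\log W=(p-1)\log(VN)$,
\begin{equation}\label{XW}
\langle W^{-a}X,\nabla\log W\rangle=-VHH_*-\frac V{p-1}|\nabla^T\log W|^2 .
\end{equation}
Adding $a$ times \eqref{XW} to $\dv(W^{-a}X)$ gives $W^{-a}\dv X$, and the terms $VHH_*$ cancel.
\end{proof}

We now integrate across the critical set of $u$, using a cut-off in the gradient as in \cite{AFM}. We set $NH=0$ on $\{N=0\}$. Since $N|H|\le C|\nabla^2u|$, the function $NH$ is locally integrable.

\begin{proposition}[Monotonicity]\label{prop:mono}
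If $\psi\ge0$ is continuous with compact support in $(0,1)$, then
\[
\int_M\psi(u)\,VW^aNH\ \le\ \cM\int_0^1\psi\,dt .
\]
\end{proposition}

\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ on $[0,\epsilon]$, $\chi=1$ on $[2\epsilon,\infty)$ and $0\le\chi'\le2/\epsilon$. Then $\chi(W)X$ is smooth on $M$. Since $-HH_*\le\frac{k^2}4|\nabla\log V|^2$, equation \eqref{XW} gives $\langle X,\nabla W\rangle\le CW^{a+1}$. Together with Lemma \ref{lem:div}, this shows that
\[
\dv(\chi(W)X)\le C\epsilon^a .
\]
Let $\zeta(t)=\int_0^t\psi$. Then $\zeta(u)$ has compact support and gradient $-\psi(u)N\nu$. For small $\epsilon$ we have $\chi(W)=1$ on $\Sigma$, and the divergence theorem gives
\[
\int_M\psi(u)\chi(W)VW^aNH=\zeta(1)\cM+\int_M\zeta(u)\dv(\chi(W)X)\le\zeta(1)\cM+C\epsilon^a .
\]
Now let $\epsilon\to0$ and use dominated convergence.
\end{proof}

\section{The Limit at Infinity}

In this section, we prove Theorem \ref{thm:main}. As in \cite{BFM}, the sharp constant comes from the isoperimetric inequality. The new difficulty is an error term involving $\nabla V$.

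\begin{theorem}\label{thm:p}
For $1<p<2$ we have $\cM\ge(n-1)\,\vartheta^{\frac1{n-1}}\,\cC^{\,a}$.
\end{theorem}

\begin{proof}
In this proof, constants may depend on $p$. Set
\[
q=2+a(p-1)\in(2,n),\qquad \beta=\frac\alpha{n-1},\qquad I(t)=\int_{\{u<t\}}V^{q-1}N^q .
\]
We will use the identities
\begin{equation}\label{exponents}
q-p=(p-1)\beta,\qquad \frac{n-q}\alpha=q-2,\qquad \frac{2p-q}{q-p}=\frac n\alpha .
\end{equation}
The integrand of $I$ is the integrand of \eqref{energy2} multiplied by $V^{-k}W^\beta$. This factor is bounded and tends to $0$ at infinity, because $N\le Cu$. Hence $I(t)\le Ct$, and $I(t)=o(t)$ as $t\to0$.

\medskip\noindent\textit{Step 1: An inequality for $I$.}
Consider $Y=-V^{q-1}N^{q-2}\nabla u$. Since $q>2$, it lies in $W^{1,p}_{loc}$ and its divergence vanishes almost everywhere on $\{N=0\}$. Elsewhere $Y=V^{-k}W^\beta\cdot V^kW\nu$ and $|Y|=VW^aN$. So \eqref{pde2} gives
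\[
\dv Y=-|Y|\Big(\beta H+k(\beta+1)\frac{V_\nu}V\Big).
\]
Let $\psi\ge0$ be Lipschitz with compact support in $(0,1)$. Integrating $\dv(\psi(u)Y)$ and applying Proposition \ref{prop:mono}, we obtain
\[
-\int_M\psi'(u)V^{q-1}N^q\le\beta\cM\int_0^1\psi\,dt+C\int_M\psi(u)N^{q-1}|\nabla V| .
\]
For $0<t<1$, take $\psi(s)=(t-s)^+\min\{(s/\delta-1)^+,1\}$. The derivative of the second factor contributes at most $tI(2\delta)/\delta$, which tends to $0$ with $\delta$. Therefore
\begin{equation}\label{Iineq}
I(t)\le\tfrac12\beta\cM t^2+Ct\,e(t),\qquad e(t)=\int_{\{u<t\}}N^{q-1}|\nabla V| .
\end{equation}

\medskip\noindent\textit{Step 2: The error term.}
Let $\epsilon(t)$ be the $L^n$ norm of $\nabla V$ on $\{u<t\}$. It is bounded, and it decreases to $0$ as $t\to0$. Lemma \ref{lem:vol} gives $|\{u\ge t/2\}|\le Ct^{-n/\alpha}$. By H\"older's inequality and \eqref{exponents},
\[
\int_{\{t/2\le u<t\}}N^{q-1}|\nabla V|\le C\epsilon(t)\,I(t)^{\frac{q-1}q}\,|\{u\ge t/2\}|^{\frac1q-\frac1n}\le C\epsilon(t)\,I(t)^{\frac{q-1}q}\,t^{-\frac{q-2}q}.
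\]
For $\delta>0$, the number $B_\delta=\sup_{0<t<1}\frac{I(t)}{t(t+\delta)}$ is finite. The last expression is at most $C\epsilon(t)\big(B_\delta(t+\delta)\big)^{(q-1)/q}t^{1/q}$. Summing over $t,t/2,t/4,\dots$ gives
\begin{equation}\label{ebound}
e(t)\le C\epsilon(t)\,B_\delta^{\frac{q-1}q}\,(t+\delta).
\end{equation}
Inserting this in \eqref{Iineq}, we get $B_\delta\le C+CB_\delta^{(q-1)/q}$ with $C$ independent of $\delta$. So $B_\delta$ stays bounded as $\delta\to0$, and \eqref{ebound} shows that $e(t)=o(t)$. Thus
\begin{equation}\label{Isharp}
I(t)\le\big(\tfrac12\beta\cM+o(1)\big)t^2\qquad\text{as }t\to0 .
\end{equation}
In particular, $\cM\ge0$.

\medskip\noindent\textit{Step 3: The sharp constant.}
Define $c$ by $(\alpha c)^{p-1}=\cC/\vartheta$. Since $V\to1$, we may apply Lemma \ref{lem:vol} with $t_0$ small and $K$ arbitrarily close to $\cC$. This gives
\begin{equation}\label{vsharp}
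|\{u>t\}|\le\Big(\frac\vartheta n+o(1)\Big)\Big(\frac ct\Big)^{n/\alpha}\qquad\text{as }t\to0 .
\end{equation}
Let $G=\{u>\delta\}$ and $\ell=\log(1/\delta)$. We integrate \eqref{energy2}, \eqref{Isharp} and \eqref{vsharp} against powers of $t$ and use $V\to1$ once more. As $\delta\to0$,
\[
\frac1\ell\int_G\frac{N^p}u=\cC+o(1),\qquad
\frac1\ell\int_G\frac{N^q}{u^2}\le\beta\cM+o(1),\qquad
\frac1\ell\int_Gu^{n/\alpha}\le\frac\vartheta\alpha c^{n/\alpha}+o(1).
\]
By \eqref{exponents}, $N^p/u=(N^q/u^2)^{p/q}(u^{n/\alpha})^{1-p/q}$. So H\"older's inequality yields
\[
\cC^{\,q}\le(\beta\cM)^p\Big(\frac\vartheta\alpha\Big)^{q-p}c^{\,2p-q}.
\]
We substitute the value of $c$ and use $2p-q=(2-a)(p-1)$. The result is $\beta\cM\ge\alpha\,\vartheta^{1-a}\,\cC^{\,a}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the coarea formula, H\"older's inequality and \eqref{energy2},
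\[
\frac12\cA(\Sigma)\le\int_{\{u>1/2\}}V^kN\le\Big(\frac{\cC}2\Big)^{\frac1p}\Big(\int_{\{u>1/2\}}V^{k-1}\Big)^{\frac{p-1}p}.
\]
The two bounds in \eqref{uniform} therefore give
\begin{equation}\label{pto1}
\liminf_{p\to1}\cC\ge\cA(\Sigma),\qquad \limsup_{p\to1}\,\max_\Sigma W\le1 .
\end{equation}
Since $\cM\le\max_\Sigma W^a\int_\Sigma VH^+$, inequality \eqref{hullineq} follows from Theorem \ref{thm:p} by letting $p\to1$ and then $\vartheta\to\Theta\om$.

If $\Sigma$ is outer-minimizing for $g_-$, then $\cA(\Sigma)=\int_\Sigma V^k$. As $\cC=\int_\Sigma V^kW$, \eqref{pto1} forces $W\to1$ in $L^1(\Sigma)$. Hence $\cM\to\int_\Sigma VH$, which proves \eqref{mink}.

Finally, suppose that $V$ vanishes somewhere on $\Sigma$. Apply \eqref{hullineq} to the exterior of the parallel hypersurface $\Sigma_\epsilon$, note that $\cA(\Sigma_\epsilon)\ge\cA(\Sigma)$, and let $\epsilon\to0$.
\end{proof}

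\section{Umbilical Foliations in the Equality Case}

In this section, we prove Theorem \ref{thm:eq}. We assume its hypotheses and now write $\vartheta=\Theta\om$, which is finite by \eqref{mink}. As in Guan and Li \cite{GL}, we begin by varying an extremal hypersurface. For this we need the inequality on nearby hypersurfaces.

\begin{lemma}\label{lem:open}
Let $\varphi>0$ be smooth on $\Sigma$, and let $\Sigma_s=\{\exp_y(s\varphi\nu):y\in\Sigma\}$. For small $s>0$, $\Sigma_s$ is outer-minimizing for $g_-$.
\end{lemma}

\begin{proof}
All quantities in this proof refer to $g_-$. For $0\le s\le s_0$, the $\Sigma_s$ foliate a collar and have positive mean curvature. Choose a smooth non-increasing function $\chi(s)$ that equals $1$ exactly on $[0,s_0/2]$ and vanishes near $s_0$. Let $Z$ be $\chi$ times the unit normal of the foliation. There is an $s_1\in(s_0/2,s_0)$ such that $\dv Z\ge0$ on $\{s\le s_1\}$. On $B=\{s_1<s<s_0\}$ we have $|Z|\le1-\epsilon$ for some $\epsilon>0$. If $s<s_0/2$ and $\Omega$ encloses $\Sigma_s$, the divergence theorem gives
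\[
|\partial\Omega|\ge|\Sigma_s|+\epsilon|\partial\Omega\cap B|-C|\Omega\cap B| .
\]
By the relative isoperimetric inequality in each component of $B$, the right side is at least $|\Sigma_s|$ when $|\Omega\cap B|$ is small.

Suppose that $s_i\to0$ and that $\Omega_i$ encloses $\Sigma_{s_i}$ with $|\partial\Omega_i|<|\Sigma_{s_i}|$. The volumes $|\Omega_i|$ are bounded because $\Theta>0$. So a subsequence converges in $L^1_{loc}$ to a set $E$ of finite volume with $|\partial E|\le|\Sigma|$. Since $\Sigma$ is strictly outer-minimizing, $|E|=0$. Then $|\Omega_i\cap B|\to0$, which contradicts the previous paragraph.
\end{proof}

\begin{proposition}\label{prop:bdry}
If equality holds in \eqref{mink}, then $H>0$ on $\Sigma$, and $\eta_0=(n-1)V/H$ satisfies
\begin{equation}\label{eta0}
V^2\eta_0^{n-2}=\text{constant},\qquad \int_\Sigma\eta_0^{1-n}d\sigma=\vartheta .
\end{equation}
\end{proposition}

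\begin{proof}
Let $\lambda=(n-1)(\vartheta/|\Sigma|_-)^{1/(n-1)}$, so that equality means $\int_\Sigma VH=\lambda\int_\Sigma V^k$. By Lemma \ref{lem:open}, inequality \eqref{mink} holds on $\Sigma_s$ for small $s\ge0$. We differentiate it at $s=0$ using \eqref{firstvar}. Since $\varphi>0$ is arbitrary,
\[
aH_*\,(VH-\lambda V^k)\ge V|\mathring h|^2+S(\nu,\nu)\ge0\qquad\text{on }\Sigma .
\]
As $H_*>0$, we get $VH\ge\lambda V^k$. The two sides have the same integral, so $VH=\lambda V^k$. This implies \eqref{eta0}, because $(k-2)(n-2)=2$ and $(k-2)(n-1)=k$.
\end{proof}

The second identity in \eqref{eta0} is equality in the Willmore inequality. The next proposition is therefore essentially the rigidity statement of \cite[Theorem D]{BF}. We include the argument because our asymptotic assumptions are different.

\begin{proposition}\label{prop:fol}
If equality holds in \eqref{mink}, then $M\cong[0,\infty)\times\Sigma$ and
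\begin{equation}\label{optical}
g=V^2d\tau^2+\eta^2\gamma,\qquad \partial_\tau\eta=V^2 ,
\end{equation}
where $\eta=\eta_0$ at $\tau=0$, and $\gamma$ is a fixed metric on $\Sigma$ of total area $\vartheta$.
\end{proposition}

\begin{proof}
Let $\tau$ be the distance to $\Sigma$ in the complete metric $V^{-2}g$. Along each normal geodesic of this metric, set $\eta=\eta_0+\int_0^\tau V^2$. Before the cut time, the level sets of $\tau$ move with $g$-speed $V$. So \eqref{varH} and \eqref{Snn} give
\begin{equation}\label{riccati}
\partial_\tau\frac HV=-\frac{H^2}{n-1}-|\mathring h|^2-\frac{S(\nu,\nu)}V .
\end{equation}
Comparison of ODEs yields $H/V\le(n-1)/\eta$. Hence the area Jacobian of the level sets is $\mu\,(\eta/\eta_0)^{n-1}$, where $\mu$ starts at $1$ and is non-increasing. We set $\mu=0$ after the cut time and let $\mu_\infty=\lim_{\tau\to\infty}\mu$. Since $V\to1$, we have $\eta/\tau\to1$ uniformly along minimizing geodesics. Therefore
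\[
\frac n{T^n}|\{\tau<T\}|=\frac n{T^n}\int_\Sigma\int_0^TV\mu\Big(\frac\eta{\eta_0}\Big)^{n-1}d\tau\,d\sigma\ \longrightarrow\ \int_\Sigma\mu_\infty\,\eta_0^{1-n}d\sigma .
\]
On the other hand, $\frac d{dT}|\{\tau<T\}|\ge(1-o(1))|\partial\{\tau<T\}|$ for almost every $T$. By the definition of $\Theta$, the limit above is thus at least $\vartheta$.

In view of \eqref{eta0}, $\mu_\infty=1$ almost everywhere. The set of points with infinite cut time is closed, so it is all of $\Sigma$, and the normal exponential map is a diffeomorphism. By continuity $\mu\equiv1$. Then $H/V=(n-1)/\eta$, and \eqref{riccati} gives $\mathring h=0$. It follows that the level sets have induced metric $\eta^2\gamma$ with $\gamma=\eta_0^{-2}g|_\Sigma$. The area of $\gamma$ is $\vartheta$ by \eqref{eta0}.
\end{proof}

It remains to find how $\eta$ can vary along the leaves. The following lemma is a local computation and does not assume \eqref{substatic}.

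\begin{lemma}\label{lem:codazzi}
Every pair $(g,V)$ of the form \eqref{optical} satisfies, in local coordinates $y^i$ on $\Sigma$,
\[
S(\nu,\nu)=0,\qquad S(\nu,\partial_i)=-\frac\eta2\,\partial_\tau\Big(\frac1\eta\,\partial_i\log\big(V^2\eta^{n-2}\big)\Big).
\]
\end{lemma}

\begin{proof}
The leaves are umbilical with principal curvature $V/\eta$, so the first identity follows from \eqref{riccati}. For the second, write $z=\partial_i\eta$ and let a prime denote $V^{-2}\partial_\tau$. Then $\eta'=1$ and $\partial_i\log V=z'/2$. The Codazzi equation gives
\[
V\Ric(\nu,\partial_i)=-(n-2)V\partial_i\frac V\eta=-(n-2)V^2\Big(\frac{z'}{2\eta}-\frac z{\eta^2}\Big).
\]
Since $V_\nu=\partial_\tau\log V$, we also have
\[
\nabla^2V(\nu,\partial_i)=\partial_iV_\nu-\frac V\eta\,\partial_iV=\frac{V^2}2\Big(z''-\frac{z'}\eta\Big).
\]
Now let $\xi=\partial_i\log(V^2\eta^{n-2})=z'+(n-2)z/\eta$. Subtracting the two formulas, we find
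\[
S(\nu,\partial_i)=-\frac{V^2}2\Big(z''+(n-3)\frac{z'}\eta-2(n-2)\frac z{\eta^2}\Big)=-\frac{V^2}2\Big(\xi'-\frac\xi\eta\Big)=-\frac\eta2\,\partial_\tau\frac\xi\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Suppose that equality holds, so that $g$ has the form \eqref{optical}. Since $S\ge0$ and $S(\nu,\nu)=0$, we have $S(\nu,\partial_i)=0$. By \eqref{eta0}, $\partial_i\log(V^2\eta^{n-2})$ vanishes at $\tau=0$, and by Lemma \ref{lem:codazzi} it vanishes for all $\tau$. Thus
\[
V^2\eta^{n-2}=F(\tau),\qquad \partial_\tau\eta^{n-1}=(n-1)F(\tau).
\]
Let $r(\tau)^{n-1}$ be the $\gamma$-average of $\eta^{n-1}$. Then $\eta^{n-1}=r^{n-1}+b(y)$, where $b$ has average zero. Defining $f$ by $F=r^{n-2}f(r)$, we get $d\tau=dr/f$, $\eta=r\Phi$ and $V^2=\Phi^{2-n}f$. This is \eqref{family}. On $\Sigma$ we have $H=\lambda V^{k-1}$. So if $V$ or $H$ is constant there, then so is $\eta_0$, and $b=0$.

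Conversely, the same substitutions bring \eqref{family} to the form \eqref{optical} with $V^2\eta^{n-2}=F$. Then $\int_\Sigma VH=(n-1)F\vartheta$ and $|\Sigma|_-=F^{1/a}\vartheta$, which is equality in \eqref{mink}.
\end{proof}

\section{Applications}

\subsection{Non-Symmetric Extremals}

For a model \eqref{warped} with $\gamma$ round, we have $S(\partial_r,\cdot)=0$ by Lemma \ref{lem:codazzi}. The standard formulas for warped products give, for unit vectors $e$ tangent to the spheres,
\begin{equation}\label{Stan}
\frac{S(e,e)}V=\frac{f''}2+\frac{(n-3)f'}{2r}+\frac{(n-2)(1-f)}{r^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
In \eqref{family}, let $\gamma$ be round, let $f=1+r^{1-n}$, and let $r_0\ge1$. For $b=0$, the right side of \eqref{Stan} equals $\frac{n+1}2r^{-n-1}$. Now take $b$ non-constant, with average zero and $\|b\|_{C^2}=\epsilon$. In Cartesian coordinates $\Phi=1+O_2(\epsilon r^{1-n})$. So $S$ changes by at most $C\epsilon r^{-n-1}$, where $C$ depends only on $n$. For small $\epsilon$, $S$ therefore stays positive definite on the spheres. Since $V^2\eta^{n-2}$ depends only on $r$, Lemma \ref{lem:codazzi} shows that $S(\nu,\cdot)$ still vanishes identically. Hence the system is substatic. It is asymptotically flat, and $V$ is non-constant on $\Sigma$.

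In the metric $V^{2l/(n-2)}g$, the coordinate spheres have area element $r^{n-1}(1+O_1(r^{1-n}))\,d\sigma_\gamma$. If $r_0$ is large, they have positive mean curvature for $l=0,2,j$. So $\Sigma$ is strictly outer-minimizing in these three metrics. Equality holds in \eqref{mink} by Theorem \ref{thm:eq}.

Finally, H\"older's inequality and \eqref{eta0} give
\[
\int_\Sigma V^{j-1}H\le\Big(\int_\Sigma\Big(\frac HV\Big)^{n-1}\Big)^{\frac1{n-1}}\Big(\int_\Sigma V^{j/a}\Big)^a=(n-1)\,\om^{\frac1{n-1}}\Big(\int_\Sigma V^{j/a}\Big)^a .
\]
Here $(H/V)^{n-1}$ is a multiple of $V^{2/a}$. Since $j\ne2$ and $V$ is non-constant, it is not a multiple of $V^{j/a}$. So the inequality is strict, and \eqref{jineq} fails.
\end{proof}

\begin{remark}
In Reissner--Nordstr\"om with $m>|Q|>0$, the right side of \eqref{Stan} is $(n-1)(n-2)Q^2r^{2-2n}>0$. Hence \eqref{mink} holds with $\Theta=1$ for every $g_-$-outer-minimizing hypersurface that lies outside the horizon and encloses it. Under the hypotheses of Theorem \ref{thm:eq}, equality gives $S(\nu,\nu)=0$. Then $\nu$ is radial, and $\Sigma$ is a coordinate sphere.
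\end{remark}

\subsection{Willmore and Level-Set Inequalities}

\begin{proof}[Proof of Corollary \ref{cor:will}]
Fix $p\in(1,2)$ and $\vartheta<\Theta\om$. By H\"older's inequality,
\[
\cM=\int_\Sigma\frac HV\,(V^kW)^a\,d\sigma\le\Big(\int_\Sigma\Big(\frac{H^+}V\Big)^{n-1}d\sigma\Big)^{\frac1{n-1}}\cC^{\,a}.
\]
We compare this with Theorem \ref{thm:p}, cancel $\cC^{\,a}>0$, and let $\vartheta\to\Theta\om$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:level}]
We argue as in \cite[Section 4]{HW1}. Every competitor $E$ satisfies
\[
|\partial E|_-\ge V_0^k|\partial E|\ge V_0^k|\Sigma|=|\Sigma|_- .
\]
So \eqref{mink} applies, and dividing it by $V_0(|\Sigma|/\om)^a$ gives the stated inequality.

If $V>V_0$ in the interior and $|E|>0$, the first inequality above is strict, because part of $\partial E$ of positive area lies in the interior. Also $H\ge0$, since $\Sigma$ is outer-minimizing, so $V_\nu>0$ implies $H_*>0$. Theorem \ref{thm:eq} then applies in the equality case and gives \eqref{family} with $b=0$.
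\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022).

\bibitem{AMO} V. Agostiniani, L. Mazzieri and F. Oronzio, \emph{A geometric capacitary inequality for sub-static manifolds with harmonic potentials}, Math. Eng. 4 (2022).

\bibitem{BFM} L. Benatti, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequality on complete Riemannian manifolds with nonnegative Ricci curvature}, Anal. PDE 17 (2024).

\bibitem{BF} S. Borghini and M. Fogagnolo, \emph{Comparison geometry for substatic manifolds and a weighted isoperimetric inequality}, arXiv:2307.14618.

\bibitem{Br} S. Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 76 (2023).

\bibitem{BHW} S. Brendle, P.-K. Hung and M.-T. Wang, \emph{A Minkowski inequality for hypersurfaces in the anti-de Sitter--Schwarzschild manifold}, Comm. Pure Appl. Math. 69 (2016).

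\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009).

\bibitem{Ha} B. Harvie, \emph{A Penrose-type inequality for static spacetimes}, arXiv:2410.12203.

\bibitem{HW1} B. Harvie and Y.-K. Wang, \emph{A rigidity theorem for asymptotically flat static manifolds and its applications}, arXiv preprint, May 2023.

\bibitem{HW2} B. Harvie and Y.-K. Wang, \emph{Quasi-spherical metrics and the static Minkowski inequality}, arXiv:2403.06216.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001).

\bibitem{Li} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988).

\bibitem{Mc} S. McCormick, \emph{On a Minkowski-like inequality for asymptotically flat static manifolds}, Proc. Amer. Math. Soc. 146 (2018).

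\bibitem{Mo} R. Moser, \emph{The inverse mean curvature flow and $p$-harmonic functions}, J. Eur. Math. Soc. 9 (2007).

\bibitem{PS} P. Pucci and J. Serrin, \emph{The Maximum Principle}, Birkh\"auser, 2007.

\bibitem{Ta} G. Talenti, \emph{Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces}, Ann. Mat. Pura Appl. 120 (1979).

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984).

\bibitem{WWZ} M.-T. Wang, Y.-K. Wang and X. Zhang, \emph{Minkowski formulae and Alexandrov theorems in spacetime}, J. Differential Geom. 105 (2017).

\bibitem{WZ} X. Wang and L. Zhang, \emph{Local gradient estimate for $p$-harmonic functions on Riemannian manifolds}, Comm. Anal. Geom. 19 (2011).

\bibitem{Wei} Y. Wei, \emph{On the Minkowski-type inequality for outward minimizing hypersurfaces in Schwarzschild space}, Calc. Var. Partial Differential Equations 57 (2018).

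\end{thebibliography}

\end{document}
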